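\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\providecommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Splitting schemes for HJM models]{An elementary convergence proof for splitting schemes for general HJM models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"orsek and Teichmann proved that a splitting scheme of formal order $s$ converges weakly at the rate $n^{-s}$, for exponentially growing payoffs and for a class of stochastic partial differential equations containing HJM models. We give a short proof from It\^o's formula and the chain rule. It uses no generalised Feller theory and never differentiates the solution with respect to its initial value. Instead we differentiate the scheme, measuring derivatives along curves in a norm which each split step increases by a factor of at most $\exp(Ct)$. The proof needs no compact embeddings and yields a smaller weight in the error bound.
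\end{abstract}
\maketitle

\section{Introduction}

In the Heath-Jarrow-Morton (HJM) approach to interest rates \cite{HJM,Filipovic}, the forward curve solves a stochastic partial differential equation (SPDE) with an unbounded operator in its drift. Splitting schemes such as that of Ninomiya and Victoir \cite{NV} simulate this equation by following one vector field at a time. Since bond prices are exponential in the curve, a useful error estimate has to admit payoffs of exponential growth. The main theorem of D\"orsek and Teichmann \cite[Theorem~15]{DT} is such an estimate, and this article gives a simpler proof of it.

Write $P_t$ for the Markov semigroup of the equation and $Q_h$ for one step of the scheme. There are two things to control.

\subsection{Local error}
One has to show that $(P_h-Q_h)g$ is of order $h^{s+1}$ for smooth $g$. In \cite{DT}, the semigroups are first shown to be strongly continuous on weighted spaces, by means of the duality theorem of R\"ockner and Sobol \cite{RS}. Their generators are then identified through compact embeddings and cylindrical approximation, so that the theory of Hansen and Ostermann \cite{HO} applies. However, the desired estimate concerns a weighted supremum norm. It can therefore be proved one point at a time, and for this It\^o's formula suffices.

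\subsection{Propagation of smoothness}
The global error at time $t=nh$ can be written in two ways,
\begin{equation}\label{eq:telescope}
	P_t-Q_h^n
	=\sum_{m=0}^{n-1}Q_h^{n-1-m}(P_h-Q_h)P_{mh}
	=\sum_{m=0}^{n-1}P_{(n-1-m)h}(P_h-Q_h)Q_h^m .
\end{equation}
The first sum, which underlies \cite{DT}, requires $2s+2$ derivatives of $P_tf$, and these come from the sensitivity equations of the SPDE; see \cite{AJKW} for what a complete treatment involves in the parabolic case. We use the second sum, which requires derivatives of $Q_h^mf$. Their existence is elementary, because $Q_h$ is built from $S_t=e^{tA}$ and flows of ordinary differential equations. The issue is uniformity in $m$: a Brownian step moves points by about $\sqrt h$, but may only increase the norm by a factor $1+O(h)$. We obtain this by testing functions along curves. The estimate then becomes the inequality $\abs{\chi'}+\abs{\chi''}\le C\chi$ for a function $\chi$ of one real variable.

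\bigskip

The whole proof consists of four short lemmas and the second sum in \eqref{eq:telescope}. Apart from these it uses only the standard facts listed in Appendix~\ref{sec:standard}.

The closest earlier work is \cite{DT} with its companions \cite{DT10,DTV}, all of which rest on generalised Feller semigroups. We take the setting and the $\cosh$ weight from there. In finite dimensions, Tanaka and Kohatsu-Higa \cite{TKH} and Alfonsi \cite{Alfonsi} work with pointwise expansions and the first sum in \eqref{eq:telescope}; our factor-by-factor expansion of $Q_h$ is that of \cite[Lemma~5.1]{TKH}. Both telescoping identities are classical, and derivative bounds for discrete semigroups appear, again in finite dimensions, in the work of Bally and Rey \cite{BR}. Freezing the terminal time in Lemma~\ref{lem:moment} is the device behind the mild It\^o formula \cite{DJR}. Bounds on the first two derivatives of a weight along a vector field are used in \cite[Section~4]{DTV} to prove stability in a weighted supremum norm. What we add is a weight on curves for which the same kind of bound controls all the required derivatives at once.

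\section{Weighted estimates for stochastic partial differential equations}
\label{sec:estimates}

\subsection{Setup}
Fix integers $s\ge1$ and $\ell\ge s+1$, numbers $\beta,T>0$, and put $k:=2(s+1)$. Our assumptions are the following.
\begin{enumerate}
	\item $H_0\supset H_1\supset\dots\supset H_\ell$ are separable real Hilbert spaces with norms $\norm{\cdot}_i$ and continuous embeddings. We fix $\kappa$ with $\norm{x}_0\le\kappa\norm{x}_{s+1}$.
	\item $A$ generates a strongly continuous contraction semigroup $(S_t)_{t\ge0}$ on $H_0$, which restricts to such a semigroup on every $H_i$.
	\item $H_1\subset\dom A$, and $A\colon H_{i+1}\to H_i$ is bounded for $i<\ell$.
	\item All vector fields are \emph{admissible}: they are smooth maps $H_0\to H_\ell$ which are bounded, as is each of their derivatives.
\end{enumerate}
This includes the setting of \cite{DT}, where in addition the embeddings are compact and dense and the vector fields factor through a finite-dimensional space. If $V$ is admissible, so is $DV\,V\colon x\mapsto DV(x)V(x)$. We write $Vg(x):=Dg(x)V(x)$. Constants $C$ may depend on the data above and on the scheme, but never on points, curves, test functions, times or the number of steps.

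\begin{definition}
	Let $\psi(x):=\cosh(\beta\norm{x}_0)$. For $i=0,\dots,s+1$, let $w_i(x):=(1+\norm{x}_i)^i\psi(x)$, and let $E_i$ be the space of all $g\in\mathrm{C}^{k-2i}(H_i)$ with
	\[
		\norm{g}_{E_i}:=\sum_{j=0}^{k-2i}\sup_{x\in H_i}w_i(x)^{-1}\norm{D^jg(x)}<\infty,
	\]
	where $D^jg(x)$ is normed as a multilinear form on $H_i$. We abbreviate $w:=w_{s+1}$ and set $\norm{g}_w:=\sup_{H_{s+1}}\abs{g}/w$ for Borel functions $g$.
\end{definition}
The test functions of \cite[Theorem~15]{DT} form a subspace $\mathcal{B}^{\psi_{0,\beta}}_{2(s+1)}(H_0)$ of $E_0$, carrying the same norm.

\subsection{Moments and Taylor expansion}
For a $d$-dimensional Brownian motion $W$ and $x\in H_{s+1}$, consider
\begin{equation}\label{eq:spde}
	\dd X_t=\bigl(AX_t+V_0(X_t)\bigr)\dd t+\sum_{j=1}^dV_j(X_t)\circ\dd W^j_t,\qquad X_0=x.
\end{equation}
With the It\^o drift $b:=V_0+\frac12\sum_{j=1}^dDV_j\,V_j$, its mild solution in $H_{s+1}$ is given by
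\begin{equation}\label{eq:mild}
	X_t=S_tx+\int_0^tS_{t-r}\,\dd Y_r,\qquad
	\dd Y_r:=b(X_r)\,\dd r+\sum_{j=1}^dV_j(X_r)\,\dd W^j_r .
\end{equation}
Let $P_tg(x):=\E[g(X_t)]$, and define the differential expression
\[
	\G g(x):=Dg(x)(Ax)+V_0g(x)+\frac12\sum_{j=1}^dV_j^2g(x).
\]

\begin{lemma}\label{lem:moment}
	For $t\in[0,T]$ and $x\in H_{s+1}$, we have $\E[w(X_t)^2]\le Cw(x)^2$. In particular, $\norm{P_tg}_w\le C\norm{g}_w$.
\end{lemma}
\begin{proof}
	Fix $t$ and put $Z_u:=\int_0^uS_{t-r}\,\dd Y_r$ for $u\in[0,t]$. This is an It\^o process in $H_{s+1}$ whose coefficients are bounded independently of $x$ and $t$. Let $\gamma:=s+1+\kappa\beta$ and $\phi(z):=\cosh(2\gamma\norm{z}_{s+1})$. By It\^o's formula and \eqref{eq:radial}, the drift of $\phi(Z_u)$ is at most $C\phi(Z_u)$. Thus $e^{-Cu}\phi(Z_u)$ is a nonnegative local supermartingale, and $\E[\phi(Z_t)]\le e^{Ct}$.

	The triangle inequality gives $w(y+z)\le w(y)\exp(\gamma\norm{z}_{s+1})$, and contractivity gives $w(S_tx)\le w(x)$. Since $X_t=S_tx+Z_t$, we obtain $w(X_t)^2\le2w(x)^2\phi(Z_t)$. Now take expectations.
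\end{proof}

\begin{lemma}\label{lem:taylor}
	Let $0\le i\le s$. Both restriction and $\G$ are bounded operators $E_i\to E_{i+1}$, and for $g\in E_i$ and $t\in[0,T]$,
	\[
		\Bigl\lVert P_tg-\sum_{j=0}^{s-i}\frac{t^j}{j!}\G^jg\Bigr\rVert_w\le Ct^{s+1-i}\norm{g}_{E_i}.
	\]
\end{lemma}
\begin{proof}
	By the product rule, a derivative of $\G g$ of order at most $k-2i-2$, taken at $x\in H_{i+1}$ in unit directions of $H_{i+1}$, is a finite sum of values of the forms $D^mg(x)$ with $m\le k-2i$. In each term at most one argument is $Ax$, and all others are bounded in $H_i$. As $(1+\norm{x}_{i+1})w_i(x)\le Cw_{i+1}(x)$, the first claim follows.

	For $y\in H_{s+1}$ we have $\int_0^tAS_uy\,\dd u=S_ty-y$ in $H_s$. Hence \eqref{eq:mild} and the stochastic Fubini theorem give $\int_0^tAX_u\,\dd u=X_t-x-\int_0^t\dd Y_r$, so $X$ is an It\^o process in $H_s$. Apply It\^o's formula there to $\varphi\in E_s\subset\mathrm{C}^2(H_s)$. The integrands $\G\varphi(X_r)$ and $V_j\varphi(X_r)$ are bounded by $C\norm{\varphi}_{E_s}w(X_r)$. By Lemma~\ref{lem:moment} we may take expectations, and the stochastic integrals drop out:
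	\[
		P_t\varphi(x)=\varphi(x)+\int_0^tP_r\G\varphi(x)\,\dd r .
	\]
	Using this successively for $\varphi=g,\G g,\dots,\G^{s-i}g$ shows that the remainder at $x$ is
	\[
		\int_0^t\frac{(t-r)^{s-i}}{(s-i)!}\,P_r\G^{s+1-i}g(x)\,\dd r .
	\]
	Since $\norm{\G^{s+1-i}g}_w\le C\norm{g}_{E_i}$, Lemma~\ref{lem:moment} yields the estimate.
\end{proof}

\subsection{Smoothness along curves}
In this subsection, all vectors are measured in $H_0$.
\begin{definition}
	For a smooth curve $c\colon\R\to H_0$, let
	\[
		\rho(c):=\Bigl(1+\sum_{i=1}^k\norm{c^{(i)}(0)}^{2k/i}\Bigr)^{1/(2k)},\qquad
		\Psi(c):=\psi(c(0))\,\rho(c)^{2k}.
	\]
	For $f\in\mathrm{C}^k(H_0)$, let
	\[
		\norm{f}_\Psi:=\sup_c\max_{0\le j\le k}\Psi(c)^{-1}\abs{(f\circ c)^{(j)}(0)}.
	\]
\end{definition}
The exponents are chosen to match the chain rule. We have $\rho(c)\ge1$ and $\norm{c^{(i)}(0)}\le\rho(c)^i$ for $1\le i\le k$. If $F$ is a $\mathrm{C}^k$ map from $H_0$ to $\R$ or to $H_0$, then $(F\circ c)^{(j)}$ is a sum of terms $D^mF(c)(c^{(i_1)},\dots,c^{(i_m)})$ with $i_1,\dots,i_m\ge1$ and $i_1+\dots+i_m=j$. Therefore
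\begin{equation}\label{eq:chain}
	\norm{(F\circ c)^{(j)}(0)}\le C\rho(c)^j\max_{0\le m\le j}\norm{D^mF(c(0))},\qquad 0\le j\le k.
\end{equation}

\begin{lemma}\label{lem:equivalent}
	For $f\in\mathrm{C}^k(H_0)$, we have $C^{-1}\norm{f}_{E_0}\le\norm{f}_\Psi\le C\norm{f}_{E_0}$.
\end{lemma}
\begin{proof}
	The upper bound is \eqref{eq:chain} for $F=f$. A line $c(\varepsilon)=x+\varepsilon v$ with $\norm{v}\le1$ has $\Psi(c)\le2\psi(x)$, so $\abs{D^jf(x)(v,\dots,v)}\le2\psi(x)\norm{f}_\Psi$. Polarisation gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:flow}
	Let $(\Phi_u)_{u\in\R}$ be the flow of an admissible vector field $V$, and let $B$ be a real Brownian motion. For $f\in E_0$ and $t\ge0$, each of the functions
	\[
		f\circ S_t,\qquad f\circ\Phi_t,\qquad \E[f\circ\Phi_{B_t}]
	\]
	lies in $E_0$ and has $\Psi$-norm at most $e^{Ct}\norm{f}_\Psi$.
\end{lemma}
\begin{proof}
	For every smooth map $\Theta\colon H_0\to H_0$, the definition of the norm gives
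	\begin{equation}\label{eq:transport}
		\abs{(f\circ\Theta\circ c)^{(j)}(0)}\le\norm{f}_\Psi\,\Psi(\Theta\circ c),\qquad 0\le j\le k.
	\end{equation}
	As $S_t$ is a linear contraction, $\Psi(S_t\circ c)\le\Psi(c)$. This settles the first case.

	Now fix $c$, and put $c_u:=\Phi_u\circ c$ and $\chi(u):=\Psi(c_u)$. We claim that $\chi$ is $\mathrm{C}^2$ and
	\begin{equation}\label{eq:key}
		\abs{\chi'}+\abs{\chi''}\le C\chi .
	\end{equation}
	Write $v_i(u):=c_u^{(i)}(0)$ and $\rho:=\rho(c_u)$. Since $c_u(\varepsilon)$ is smooth in $(u,\varepsilon)$, with $\partial_uc_u=V\circ c_u$ and $\partial_u^2c_u=(DV\,V)\circ c_u$, inequality \eqref{eq:chain} for $F=V$ and $F=DV\,V$ shows that
	\[
		\norm{v_i'}+\norm{v_i''}\le C\rho^i,\qquad 0\le i\le k.
	\]
	For $i=0$, it follows from \eqref{eq:radial} that the first two $u$-derivatives of $\psi(v_0)$ are bounded by $C\psi(v_0)$. For $i\ge1$, let $p:=2k/i\ge2$. By \eqref{eq:radial}, the first two $u$-derivatives of $\norm{v_i}^p$ are bounded by
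	\[
		p\norm{v_i}^{p-1}\bigl(\norm{v_i'}+\norm{v_i''}\bigr)+p^2\norm{v_i}^{p-2}\norm{v_i'}^2\le C\rho^{ip}=C\rho^{2k}.
	\]
	Summing over $i$, those of $\rho^{2k}$ are bounded by $C\rho^{2k}$. The product rule for $\chi=\psi(v_0)\rho^{2k}$ now proves \eqref{eq:key}.

	Gronwall's inequality gives $\chi(u)\le e^{C\abs{u}}\Psi(c)$. By \eqref{eq:transport},
	\[
		\norm{f\circ\Phi_u}_\Psi\le e^{C\abs{u}}\norm{f}_\Psi,\qquad u\in\R,
	\]
	which settles the second case. By Lemma~\ref{lem:equivalent}, it also bounds the jointly continuous maps $(u,x)\mapsto D^j(f\circ\Phi_u)(x)$, $j\le k$, by $Ce^{C\abs{u}}\psi(x)\norm{f}_\Psi$. So $\E[f\circ\Phi_{B_t}]$ is $\mathrm{C}^k$ and can be differentiated under the expectation. Finally, $\chi$, $\chi'$ and $\chi''$ grow at most exponentially, whence
	\[
		\frac{\dd}{\dd t}\E[\chi(B_t)]=\frac12\E[\chi''(B_t)]\le C\,\E[\chi(B_t)]
	\]
	and $\E[\chi(B_t)]\le e^{Ct}\Psi(c)$. Taking expectations in \eqref{eq:transport} with $\Theta=\Phi_{B_t}$ settles the third case.
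\end{proof}

\section{The weak order of splitting schemes}
Let $V_0=\sum_{m=1}^MV_{0,m}$ with admissible summands, and denote the flows of $V_{0,m}$ and $V_j$ by $\Phi^{0,m}$ and $\Phi^j$. The split semigroups and their differential expressions are
\begin{align*}
	P^{0,0}_tf&:=f\circ S_t, & \G_{0,0}f(x)&:=Df(x)(Ax),\\
	P^{0,m}_tf&:=f\circ\Phi^{0,m}_t, & \G_{0,m}f&:=V_{0,m}f, & m&=1,\dots,M,\\
	P^j_tf&:=\E\bigl[f\circ\Phi^j_{W^j_t}\bigr], & \G_jf&:=\tfrac12V_j^2f, & j&=1,\dots,d.
\end{align*}
We let $a$ stand for any of these indices, so that $\G=\sum_a\G_a$. Lemma~\ref{lem:flow} applies to each $P^a$. On $H_{s+1}$, moreover, $P^a$ is the semigroup of an equation \eqref{eq:spde} in which only one term is present; for $a=j$ this is It\^o's formula for $\Phi^j_{W^j_t}(x)$. Since the zero operator satisfies our assumptions on $A$, Lemmas~\ref{lem:moment} and~\ref{lem:taylor} hold for each pair $(P^a,\G_a)$ as well.

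As in \cite[Section~1]{DT10} and \cite[(2.8)]{TKH}, a \emph{splitting scheme} $Q_h$ is a fixed finite convex combination of products
\[
	P^{a_1}_{\delta_1h}\cdots P^{a_r}_{\delta_rh},\qquad\delta_1,\dots,\delta_r\ge0.
\]
Replacing each factor $P^a_{\delta h}$ by the formal series $\sum_j(\delta h)^j\G_a^j/j!$ turns $Q_h$ into a formal series $\sum_jh^j\Gamma_j$. The scheme has \emph{formal order} $s$ if $\Gamma_j=\G^j/j!$ for $j\le s$. We need this only as an identity of operators $E_0\to E_{s+1}$, which certainly holds if it holds for noncommuting symbols $\G_a$. The usual examples are as follows.
\begin{description}
	\item[Lie-Trotter] The product of all $P^a_h$, in any order, has formal order one.
	\item[Ninomiya-Victoir] Let $F_h$ be the product of all $P^a_h$ other than $P^{0,0}_h$, and $\bar F_h$ the same product reversed. Then $\frac12P^{0,0}_{h/2}(F_h+\bar F_h)P^{0,0}_{h/2}$ has formal order two.
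\end{description}

\begin{theorem}\label{thm:main}
	Let $Q_h$ be a splitting scheme of formal order $s$. For all $f\in E_0$, $t\in[0,T]$, $n\ge1$ and $x\in H_{s+1}$,
	\begin{equation}\label{eq:main}
		\abs{P_tf(x)-Q_{t/n}^nf(x)}\le C\,\frac{t^{s+1}}{n^s}\,(1+\norm{x}_{s+1})^{s+1}\cosh(\beta\norm{x}_0)\,\norm{f}_{E_0}.
	\end{equation}
	In particular, if $\kappa\beta<\beta_0$, there is a constant $C_T$ such that
	\begin{equation}\label{eq:DT}
		\sup_{x\in H_{s+1}}\frac{\abs{P_tf(x)-Q_{t/n}^nf(x)}}{\cosh(\beta_0\norm{x}_{s+1})}\le C_T\,n^{-s}\norm{f}_{E_0}.
	\end{equation}
\end{theorem}
\begin{proof}
	Let $h:=t/n$ and $g\in E_0$. Write $O(h^{s+1})$ for any function of $w$-norm at most $Ch^{s+1}\norm{g}_{E_0}$. If $\norm{g_i}_{E_i}\le C\norm{g}_{E_0}$ for $i=0,\dots,s$, then Lemmas~\ref{lem:moment} and~\ref{lem:taylor}, with $T$ enlarged if $\delta>1$, give
	\[
		P^a_{\delta h}\Bigl(\sum_{i=0}^sh^ig_i+O(h^{s+1})\Bigr)
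		=\sum_{i+j\le s}h^{i+j}\frac{\delta^j}{j!}\G_a^jg_i+O(h^{s+1}).
	\]
	As $\G_a^j\colon E_i\to E_{i+j}$ is bounded, the right side is again an expression of the form in parentheses, and its coefficients follow the rule for multiplying formal series. Starting from $g$ and applying the factors of each product from right to left, we find $Q_hg=\sum_{j\le s}h^j\Gamma_jg+O(h^{s+1})$. By the order conditions and Lemma~\ref{lem:taylor} for $P$,
	\begin{equation}\label{eq:local}
		\norm{(P_h-Q_h)g}_w\le Ch^{s+1}\norm{g}_{E_0}.
	\end{equation}

	By Lemma~\ref{lem:flow} and convexity, $Q_h$ maps $E_0$ into itself with $\norm{Q_hg}_\Psi\le e^{Ch}\norm{g}_\Psi$. Iterating, and then using Lemma~\ref{lem:equivalent}, we get $\norm{Q_h^mf}_{E_0}\le C\norm{f}_{E_0}$ for all $m\le n$. The second sum in \eqref{eq:telescope}, Lemma~\ref{lem:moment} and \eqref{eq:local} now yield
	\[
		\norm{P_tf-Q_h^nf}_w\le C\sum_{m=0}^{n-1}\norm{(P_h-Q_h)Q_h^mf}_w\le Cnh^{s+1}\norm{f}_{E_0},
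	\]
	which is \eqref{eq:main}. Estimate \eqref{eq:DT} follows because $(1+u)^{s+1}\cosh(\kappa\beta u)/\cosh(\beta_0u)$ is bounded for $u\ge0$.
\end{proof}

\begin{remark}
	Estimate \eqref{eq:DT} with $\kappa=1$ is \cite[Theorem~15]{DT}, extended to all of $E_0$. Two conventions are tacit in that statement, and neither can be dropped.

	First, the norms increase along the scale, so that $\kappa=1$; this is used in \cite[Lemma~10]{DT}. To see that it matters, let all $H_i=\R$ with $\norm{x}_0=\abs{x}$ and $\norm{x}_i=\varepsilon\abs{x}$ for $i\ge1$. Take $Ax=-x$, $V_0=1$, no noise, and $f(x)=e^{\beta x/2}$. For $t=n=1$, the error of $P^{0,0}_hP^{0,1}_h$ is a nonzero multiple of $e^{\beta x/(2e)}$. For small $\varepsilon$, the left side of \eqref{eq:DT} is then infinite.

	Second, the products are combined with nonnegative weights; this is how stability of the scheme follows in \cite{DT} from that of its factors. On $\R$, take $A=0$, $V_0=1$ and no noise, and let $L_h$ be a Lie-Trotter step. Then $Q_h:=2L_{h/2}-I$ has formal order one. But $f(x)=\cos(2\pi nx)$ satisfies $P_1f=f$ and $Q_{1/n}^nf=(-3)^nf$, while $\norm{f}_{E_0}=O(n^4)$.

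	On the other hand, negative time steps may be allowed for $P^{0,1},\dots,P^{0,M}$ with no change in the proof, since $-V_{0,m}$ is admissible.
\end{remark}

\section{Application: forward rate models}
Since compactness is no longer required, a single exponent $\alpha>0$ serves for the whole scale. Let $\mathrm{L}^2_\alpha:=\mathrm{L}^2((0,\infty),e^{\alpha\xi}\dd\xi)$, and let $H_i$ consist of the curves $r$ with weak derivatives $r',\dots,r^{(i+1)}\in\mathrm{L}^2_\alpha$, normed by
\[
	\norm{r}_i^2:=r(\infty)^2+\sum_{m=1}^{i+1}\norm{r^{(m)}}_{\mathrm{L}^2_\alpha}^2 .
\]
These are higher order versions of the spaces in \cite{Filipovic,Tehranchi}. The shifts $S_tr:=r(\cdot+t)$ form a strongly continuous contraction semigroup on each of them, and $Ar=r'$ satisfies $\norm{Ar}_i\le\norm{r}_{i+1}$ because $r'(\infty)=0$.

Let $\sigma_1,\dots,\sigma_d$ be admissible volatilities with values in $K:=\{r\in H_\ell\colon r(\infty)=0\}$. The HJM equation is \eqref{eq:spde} with
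\[
	V_j=\sigma_j,\qquad
	V_0=\sum_{j=1}^d\Bigl(\Lambda(\sigma_j,\sigma_j)-\frac12D\sigma_j\,\sigma_j\Bigr),\qquad
	\Lambda(u,v)(\xi):=u(\xi)\int_0^\xi v(\eta)\,\dd\eta .
\]
For $u\in K$, the identity $u(\xi)=-\int_0^\infty u'(\xi+\eta)\,\dd\eta$ and Minkowski's inequality give $\norm{u}_{\mathrm{L}^2_\alpha}\le\frac2\alpha\norm{u'}_{\mathrm{L}^2_\alpha}$. For $v\in K$, the Cauchy-Schwarz inequality then bounds $\int_0^{\cdot}v$ and its first $\ell+1$ derivatives uniformly by $C\norm{v}_\ell$. By the product rule, $\Lambda\colon K\times K\to H_\ell$ is a bounded bilinear map, so $V_0$ is admissible.

The bond price $f(r)=\exp(-\int_0^\tau r(\xi)\,\dd\xi)$ lies in $E_0$ once $\beta$ is at least the norm of the functional $r\mapsto\int_0^\tau r(\xi)\,\dd\xi$ on $H_0$. With $\ell=3$, Theorem~\ref{thm:main} thus gives the rate $n^{-2}$ for the Ninomiya-Victoir scheme and every initial curve in $H_3$.

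\section{Conclusions}
The convergence theorem of \cite{DT} requires from the SPDE only a moment bound and It\^o's formula. All derivative estimates can be made on the scheme, where they reduce to \eqref{eq:key}. The resulting bound holds for a larger class of payoffs and vector fields, and it is only polynomial in the strong norm of the initial value. We do not recover the strong continuity and the description of cores obtained in \cite{DT}; these are not needed for the rate of convergence.

\appendix
\section{Standard facts}\label{sec:standard}
Let $H$ be a separable real Hilbert space. We have used the following.
\begin{enumerate}
	\item If $(S_t)_{t\ge0}$ is a strongly continuous contraction semigroup on $H$ and $b,V_j\colon H\to H$ are Lipschitz, then \eqref{eq:mild} has a unique continuous adapted solution for each $x\in H$, and these solutions form a time-homogeneous Markov family \cite[Chapters~7 and~9]{DPZ}. For bounded, jointly measurable integrands that are predictable in the stochastic variable, It\^o and Lebesgue integrals over bounded intervals may be interchanged \cite[Chapter~4]{DPZ}.
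	\item It\^o's formula holds for every $\varphi\in\mathrm{C}^2(H)$ and every process $\dd Z=\mu\,\dd t+\sum_{j=1}^d\nu_j\,\dd W^j$ in $H$ whose coefficients are measurable and adapted, with $\mu$ locally integrable and $\nu_j$ locally square integrable almost surely \cite[Theorem~2.4]{BNVW}.
	\item A smooth Lipschitz vector field on $H$ has a global flow $\Phi_u(x)$, which is smooth in $(u,x)$ \cite[Chapter~IV]{Lang}.
	\item For $\gamma>0$ and $p\ge2$, the functions $\cosh(\gamma\norm{v})$ and $\norm{v}^p$ are $\mathrm{C}^2$ on $H$, and for $m=1,2$,
	\begin{equation}\label{eq:radial}
		\bigl\lVert D^m\cosh(\gamma\norm{v})\bigr\rVert\le\gamma^m\cosh(\gamma\norm{v}),\qquad
		\bigl\lVert D^m\norm{v}^p\bigr\rVert\le p^m\norm{v}^{p-m}.
	\end{equation}
	Indeed, at $\norm{v}=u>0$ the gradient of $q(\norm{v})$ has norm $\abs{q'(u)}$, and the Hessian acts as $q''(u)$ along $v$ and as $q'(u)/u$ orthogonally to $v$. In both cases these expressions extend continuously to $v=0$.
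\end{enumerate}

\end{document}
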